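# An elementary proof of the functional equation of the Siegel series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Katsurada–Ikeda functional equation of the Siegel series, in every rank and over every non-archimedean local field of characteristic different from 2. A convolution identity shows that the functional equation passes from one quadratic form to every similar form. This reduces the theorem to six explicit forms of rank at most four. No gamma factor is computed, and dyadic fields need no separate treatment.

## 1. Introduction

### The theorem

Let $K$ be a non-archimedean local field of characteristic $\neq2$, with ring of integers $\mathfrak o$, maximal ideal $\mathfrak p=\varpi\mathfrak o$ and $q=\#(\mathfrak o/\mathfrak p)$. Put $|a|=q^{-\operatorname{ord}a}$. Fix an additive character $\psi$ that is trivial on $\mathfrak o$ but not on $\mathfrak p^{-1}$.

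Let $S=\mathrm{Sym}_n(K)$, with the Haar measure giving $S_0=\mathrm{Sym}_n(\mathfrak o)$ volume 1. For $B,x\in S$ put
$$
B[g]={}^tgBg,\qquad \psi_B(x)=\psi(\operatorname{tr}Bx),\qquad \nu(x)=[\mathfrak o^n+x\mathfrak o^n:\mathfrak o^n].
$$
The *Siegel series* of a non-degenerate $B\in S$ is
$$
b_B(X)=\int_S\nu(x)^{-s}\psi_B(x)\,dx,\qquad X=q^{-s}.
$$
We shall see that it converges absolutely for $\operatorname{Re}s\ge n+1$ and is a polynomial in $X$. It is the integral $b(B,s)$ of [Ik, §4], where $\nu(x)^{-s}$ is written as a value of the spherical section.

Put $D_B=(-4)^{\lfloor n/2\rfloor}\det B$.

* **For even $n$,** let $\mathfrak d_B$ be the discriminant (equivalently, the conductor) of $K(\sqrt{D_B})/K$. Let $\xi_B=1,-1,0$ according as this extension is trivial, unramified quadratic or ramified. Put
$$
e_B=\operatorname{ord}D_B-\operatorname{ord}\mathfrak d_B,\qquad \epsilon_B=1,\qquad 
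\gamma_B(X)=\frac{1-X}{1-q^{n/2}\xi_BX}\prod_{i=1}^{n/2}(1-q^{2i}X^2).
$$
* **For odd $n$,** let $\eta_B$ be the Hasse invariant of the even Clifford algebra. It is $1$ if $B$ has Witt index $(n-1)/2$, and $-1$ otherwise. Put
$$
e_B=\operatorname{ord}D_B,\qquad \epsilon_B=\eta_B,\qquad 
\gamma_B(X)=(1-X)\prod_{i=1}^{(n-1)/2}(1-q^{2i}X^2).
$$

Finally, put
$$
F_B=b_B/\gamma_B,\qquad X^*=q^{-n-1}X^{-1},\qquad Y=q^{(n+1)/2}X.
$$
The substitution $X\mapsto X^*$ is $Y\mapsto Y^{-1}$.

**Theorem** (Katsurada for $\mathbb Q_p$; Ikeda [Ik, Theorem 4.1] in general). *For every non-degenerate $B\in S$,*
$$
F_B(X^*)=\epsilon_B\,Y^{-e_B}F_B(X).
$$

It is known that $F_B$ is a polynomial [Ki1, Sh]. We do not assume this, and we recover it at the end.

### Previous proofs

Over $\mathbb Q_p$ the theorem was first proved by Katsurada [Kat]. Böcherer and Kohnen [BK] deduced it from the global functional equation of the Siegel Eisenstein series. Hironaka and Sato [HS] deduced it from the theory of spherical functions. Karel [Kar] had shown earlier, by representation theory, that a functional equation exists, without computing its factor.

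Ikeda [Ik], building on [Sw] and [KS], computes that factor over any $K$. He determines the gamma matrix of the prehomogeneous space $S$ by induction on $n$, using identities for Weil constants and Tate's local factors. He then combines it with the theory of degenerate Whittaker functionals and the Gindikin–Karpelevich formula.

The explicit formula of Ikeda and Katsurada [IK] takes the theorem as an input. Cho and Kang [CK] reprove the theorem by counting lattices when $q$ is odd and the radical of $B$ modulo $\mathfrak p$ has dimension at most two. The recent preprint [Pre] concerns, according to its title, such functional equations together with intertwining operators and local gamma factors. I have not had access to its full text and cannot compare with it in detail.

### What is new

The contribution is the proof. Its main point is that **the factors computed in [Ik] cancel when two similar forms are compared**. Here $A$ and $B$ are *similar* if $B=aA[g]$ for some $a\in K^\times$ and $g\in\mathrm{GL}_n(K)$.

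We prove this comparison (Proposition 3) by changes of variables in absolutely convergent integrals. We then compute $F_A$ directly for one form $A$ in each similarity class. The proof uses no Weil constants, $\varepsilon$-factors, gamma matrices, multiplicity-one theorems, meromorphic continuation of operators or Jordan splittings.

Besides basic calculus and linear algebra over $K$, the only input is the textbook classification of quadratic spaces [La, Ch. VI, §2]:

> **(C)** Every non-degenerate quadratic form over $K$ is an orthogonal sum of hyperbolic planes and an anisotropic form of rank at most 4. In each of the ranks 1, 3 and 4, the anisotropic forms make up one similarity class. In rank 2, each is similar to the norm form of a quadratic field extension.

Several ingredients have known antecedents. Lemma 1 says, in coordinates, that the standard intertwining operator takes a spherical vector to a spherical vector. Stable integrals as in Lemma 2 are familiar from the theory of Whittaker functions, and (5) is the spherical case of the relation in [Kar] and [Ik, §3]. The charts in Lemma 1 are Arnold's charts of the Lagrangian Grassmannian, selected by a maximal-determinant argument as in [MP]. Lemmas 4 and 5 are local density computations of a classical kind; compare [Ki2, Ch. 5] and [CY, §3]. All of these are proved below.

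## 2. Comparing similar forms

Put $S_r=\varpi^{-r}S_0$. Let $\mathcal H\subset S$ be the lattice of half-integral matrices, defined by $T_{ii},\,2T_{ij}\in\mathfrak o$. The lattices $\varpi^r\mathcal H$ and $S_r$ are each other's annihilators under the pairing $\psi_T(x)$.

The function $\nu$ is unchanged by translations in $S_0$ and by $x\mapsto x[g]$ for $g\in\mathrm{GL}_n(\mathfrak o)$. For invertible $x$ we have $\mathfrak o^n+x^{-1}\mathfrak o^n=x^{-1}(\mathfrak o^n+x\mathfrak o^n)$, so
$$
\nu(x^{-1})=\nu(x)/|\det x|.\tag{1}
$$
In particular $|\det x|\le\nu(x)$. We also use the Jacobians
$$
d(a\,x[g])=|a^n(\det g)^2|^{(n+1)/2}dx,\qquad d(x^{-1})=|\det x|^{-n-1}dx.\tag{2}
$$
The second follows from the first, because the derivative of inversion at $x$ is $z\mapsto-z[x^{-1}]$. The singular matrices have measure zero.

**Lemma 1.** *The function $\nu^{-n-1}$ is integrable. For each real $t>0$ there is a constant $c(t)\in(0,\infty)$ such that*
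$$
\int_S|\det(x-y)|^t\,\nu(y)^{-t-n-1}\,dy=c(t)\,\nu(x)^t\qquad\text{for all }x\in S.\tag{3}
$$

*Proof.* We first show that for every $x\in S$ there is a matrix $u=\operatorname{diag}(u_1,\dots,u_n)$, with all $u_i\in\{0,1\}$, such that $(x+u)^{-1}$ exists and lies in $S_0$.

Among these $2^n$ matrices, choose $u$ maximizing $|\det(x+u)|$. The maximum is not zero. Indeed, $\det(x+u)$ is affine in each $u_i$, and its alternating sum over $\{0,1\}^n$ is, up to sign, the coefficient of $u_1\cdots u_n$, which is 1.

Put $z=(x+u)^{-1}$. Switching the value of $u_i$ adds some $\sigma_i=\pm1$ to the $i$-th diagonal entry. Switching $u_i$ alone, or both $u_i$ and $u_j$, multiplies the determinant by
$$
1+\sigma_iz_{ii},\qquad\text{respectively}\qquad(1+\sigma_iz_{ii})(1+\sigma_jz_{jj})-\sigma_i\sigma_jz_{ij}^2 .
$$
By maximality, all these numbers lie in $\mathfrak o$. Hence $z\in S_0$.

Now put
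$$
d\mu(y)=\nu(y)^{-n-1}dy,\qquad \rho(x,y)=\frac{|\det(x-y)|}{\nu(x)\nu(y)}.
$$
Both are invariant when all variables are translated by the same element of $S_0$. Both are also invariant when all variables are inverted, by (1), (2) and the identity $x^{-1}-y^{-1}=x^{-1}(y-x)y^{-1}$.

The first step therefore gives $\mu(S)\le2^n\mu(S_0)=2^n$. It also shows that $J(x)=\int_S\rho(x,y)^t\,d\mu(y)$ satisfies
$$
J(x)=J(x+u)=J(z)=J(0).
$$
Since $0<\rho(0,y)\le1$ almost everywhere, $c(t)=J(0)$ is positive and finite. The equality $J(x)=c(t)$ is (3). ∎

Call a function $f:S\to\mathbb C$ *invariant* if it is continuous and $f(x[g])=f(x)$ for all $g\in\mathrm{GL}_n(\mathfrak o)$.

**Lemma 2.** *Let $B$ be non-degenerate. There is an integer $r_B\ge0$ such that, for every $r\ge r_B$ and every invariant $f$,*
$$
\int_{z+S_r}f(x)\psi_B(x)\,dx=0\qquad\text{whenever }z\notin S_r .
$$

*Proof.* The derivative of $g\mapsto B[g]$ at $g=1$ sends $\frac12B^{-1}T$ to $T$ for each $T\in S$, so it is surjective. By the implicit function theorem, the $\mathrm{GL}_n(\mathfrak o)$-orbit of $B$ contains $B+\varpi^{r_B}\mathcal H$ for some $r_B\geq 0$.

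Let $r'\ge r\ge r_B$. For $T\in\varpi^r\mathcal H$ we have
$$
\int_{S_{r'}}f\,\psi_{B+T}\,dx=\sum_{z\in S_{r'}/S_r}\psi_T(z)\int_{z+S_r}f\,\psi_B\,dx .
$$
The left side does not depend on $T$. Indeed, $B+T=B[g]$ with $g\in\mathrm{GL}_n(\mathfrak o)$, we have $\psi_{B[g]}(x)=\psi_B(x[{}^tg])$, and $x\mapsto x[{}^tg]$ preserves $f$, $S_{r'}$ and $dx$.

On the right side, distinct cosets $z$ give distinct characters $T\mapsto\psi_T(z)$ of $\varpi^r\mathcal H$. By linear independence of characters, only the zero coset can have a non-zero coefficient. Since $r'$ is arbitrary, the lemma follows. ∎

For invariant $f$ we may therefore define
$$
\widehat f(B)=\int_\Lambda f(x)\psi_B(x)\,dx,
$$
where $\Lambda$ is any lattice in $S$ containing $S_{r_B}$. The value does not depend on $\Lambda$. For $\operatorname{Re}s\ge n+1$ and $r\ge r_B$, the two lemmas give
$$
b_B(q^{-s})=\widehat{\nu^{-s}}(B)=\sum_{x\in S_r/S_0}\nu(x)^{-s}\psi_B(x).\tag{4}
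$$
The sum is finite. So $b_B$ is a polynomial, and (4) holds for every $s\in\mathbb C$.

**Proposition 3.** *Let $A$ and $B$ be similar and non-degenerate, and put $d=\operatorname{ord}\det B-\operatorname{ord}\det A$. Then*
$$
b_B(X^*)\,b_A(X)=Y^{-d}\,b_A(X^*)\,b_B(X).
$$
*Consequently, if the theorem holds for $A$ and $F_A\ne0$, then it holds for $B$.*

*Proof.* Both sides are Laurent polynomials, so it suffices to take $X=q^{-s}$ with $s=t+n+1$ and $t>0$ real. Then $X^*=q^t$ and $Y=q^{-t-(n+1)/2}$. The function $h(z)=|\det z|^t$ is invariant, and (3) reads
$$
c(t)\,\nu(x)^t=\int_Sh(z)\,\nu(x-z)^{-s}\,dz .
$$
Multiply by $\psi_B(x)$ and integrate over $x\in S_r$, where $r\ge r_B$. Fubini's theorem applies, since the integral of the absolute value is $c(t)\int_{S_r}\nu^t\,dx<\infty$. With $y=x-z$ we obtain
$$
c(t)\,b_B(X^*)=\int_Sh(z)\psi_B(z)\left(\int_{-z+S_r}\nu(y)^{-s}\psi_B(y)\,dy\right)dz .
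$$
By (4) and Lemma 2, the inner integral is $b_B(X)$ for $z\in S_r$ and zero otherwise. Hence
$$
c(t)\,b_B(X^*)=\widehat h(B)\,b_B(X),\tag{5}
$$
and the same holds for $A$.

Write $B=aA[g]$ and substitute $x'=a\,x[{}^tg]$. Since $|a^n(\det g)^2|=q^{-d}$, we have
$$
\psi_A(x')=\psi_B(x),\qquad h(x')=q^{-dt}h(x),\qquad dx'=q^{-d(n+1)/2}dx .
$$
For large $r$, the image of $S_r$ is a lattice containing $S_{r_A}$. Thus $\widehat h(A)=Y^d\,\widehat h(B)$. Together with (5) for $A$ and for $B$, this proves the identity.

The definitions give $\gamma_B=\gamma_A$, $\epsilon_B=\epsilon_A$ and $e_B=e_A+d$. Indeed, similarity preserves the Witt index and, for even $n$, the square class of the determinant. So the identity also holds with $F$ in place of $b$. Substituting $F_A(X^*)=\epsilon_AY^{-e_A}F_A(X)$ and cancelling $F_A(X)$ gives the theorem for $B$. ∎

## 3. Two direct computations

In this section all forms are half-integral and non-degenerate. For the empty form we put $D=b=\gamma=F=1$. It suffices to check polynomial identities at $X=q^{-k}$ for integers $k\ge n+1$.

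Let $M=\mathrm M_{k,n}(\mathfrak o)$, with Haar measure of total mass 1. The subgroup $\{w\in\mathfrak o^n: xw\in\mathfrak o^n\}$ has index $\nu(x)$ in $\mathfrak o^n$. Applying this to each row of $U$ gives
$$
\nu(x)^{-k}=\operatorname{vol}\{U\in M: Ux\in M\}=\int_M\int_M\psi\bigl(-\operatorname{tr}(Ux\,{}^tV)\bigr)\,dV\,dU.\tag{6}
$$

Let $H=\frac12\begin{pmatrix}0&1\\1&0\end{pmatrix}$ be the hyperbolic plane.

**Lemma 4.** $F_{H\perp A}(X)=F_A(qX)$.

*Proof.* Take $r$ large, and put $R=\mathfrak o/\mathfrak p^r$ and $Q=\#R$. Give $R^k\times R^k$ the quadratic form $H_k(u,v)=u\cdot v$, with bilinear form $\langle\alpha,\beta\rangle=H_k(\alpha+\beta)-H_k(\alpha)-H_k(\beta)$. For $B$ of size $n$, let $C_k(B)$ be the number of linear maps $\phi:R^n\to R^k\times R^k$ with $H_k(\phi w)=B[w]$ for all $w$.

The last integrand in (6) is $\psi_{-T}(x)$, where $T$ is the matrix of the form $w\mapsto Uw\cdot Vw$. The integral of $\psi_{B-T}$ over $S_r$ is $Q^{n(n+1)/2}$ if $B-T\in\varpi^r\mathcal H$, and zero otherwise. Hence (4) becomes the usual density formula
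$$
b_B(q^{-k})=Q^{\,n(n+1)/2-2kn}\,C_k(B).\tag{7}
$$

Now let $B=H\perp A$ and $X=q^{-k}$. A map $\phi$ consists of isotropic vectors $\alpha,\beta$ with $\langle\alpha,\beta\rangle=1$, together with a form-preserving map of $A$ into $\{\alpha,\beta\}^\perp$. We count these in turn.

* The vector $\alpha=(u,v)$ must be non-zero modulo $\mathfrak p$. The equation $u\cdot v=0$ has $Q^k(1-X)Q^{k-1}$ solutions with $u\not\equiv0$. It has $Q^k(1-X)(Q/q)^{k-1}$ solutions with $u\equiv0$ and $v\not\equiv0$. The total is $Q^{2k-1}(1-X)(1+qX)$.

* Given $\alpha$, the equation $\langle\alpha,\beta\rangle=1$ has $Q^{2k-1}$ solutions. Since $H_k(\beta+\lambda\alpha)=H_k(\beta)+\lambda$ for $\lambda\in R$, exactly $Q^{2k-2}$ of them are isotropic.

* For any isotropic $\alpha,\beta$ with $\langle\alpha,\beta\rangle$ a unit, $\{\alpha,\beta\}^\perp$ maps isometrically onto both $\alpha^\perp/R\alpha$ and $\beta^\perp/R\beta$. Some standard basis vector $\beta_0$ pairs with $\alpha$ to a unit, and $\beta_0$ is isotropic. Therefore
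$$
\{\alpha,\beta\}^\perp\cong\alpha^\perp/R\alpha\cong\beta_0^\perp/R\beta_0\cong H_{k-1}.
$$

Thus $C_k(H\perp A)=Q^{4k-3}(1-X)(1+qX)\,C_{k-1}(A)$. When we apply (7) for $(n,k)$ and for $(n-2,k-1)$, the powers of $Q$ cancel, leaving
$$
b_{H\perp A}(X)=(1-X)(1+qX)\,b_A(qX).
$$
Since $D_{H\perp A}=D_A$, the definition of $\gamma$ gives the same relation with $\gamma$ in place of $b$. Dividing the two relations proves the lemma. ∎

**Lemma 5.** *Let $A$ have size $n$, and suppose that $A[w]\notin\mathfrak p^2$ for all $w\in\mathfrak o^n\setminus\varpi\mathfrak o^n$. Then*
$$
b_A(X)=\prod_{i=0}^{n-1}(1-q^iX)\cdot\sum_Wq^{m(m+1)/2}X^m,\qquad m=\dim W,
$$
*where $W$ runs over the subspaces of $(\mathfrak o/\mathfrak p)^n$ on which the quadratic form $A[w]\bmod\mathfrak p$ vanishes.*

*Proof.* Let $X=q^{-k}$. Since $\nu^{-k}$ is integrable, the first equality in (6) and Fubini's theorem give
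$$
b_A(X)=\int_MI(U)\,dU,\qquad I(U)=\int_{\{x\in S\,:\,Ux\in M\}}\psi_A(x)\,dx .
$$
Almost every $U$ has rank $n$. By the elementary divisor theorem, there is then a basis $w_1,\dots,w_n$ of $\mathfrak o^n$ with $Uw_i=\varpi^{a_i}f_i$, where the $f_i\in\mathfrak o^k$ are independent modulo $\mathfrak p$.

Write $x=\sum_{i,j}x_{ij}\,w_i\,{}^tw_j$ with $x_{ij}=x_{ji}$. The condition $Ux\in M$ becomes $\operatorname{ord}x_{ij}\ge-\min(a_i,a_j)$ for all $i,j$. Hence $I(U)=\prod_{i\le j}q^{\min(a_i,a_j)}$ if
$$
A[w_i]\in\mathfrak p^{a_i}\ \text{ for all } i,\qquad 2\,{}^tw_iAw_j\in\mathfrak p^{\min(a_i,a_j)}\ \text{ for all } i<j,
$$
and $I(U)=0$ otherwise. By the hypothesis, these conditions say exactly that all $a_i\le1$ and that the reduced form vanishes on $W=\ker(U\bmod\mathfrak p)$. In that case $I(U)=q^{m(m+1)/2}$.

Now fix $W$, and use a basis of $\mathfrak o^n$ whose first $m$ vectors lift a basis of $W$. The matrices $U$ with reduced kernel $W$ and all $a_i\le1$ are exactly
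$$
U=U'\operatorname{diag}(\varpi1_m,1_{n-m}),\qquad U'\in M\text{ of rank }n\text{ modulo }\mathfrak p .
$$
The rank condition follows by comparing $n\times n$ minors, since those of $U$ generate $\mathfrak p^{a_1+\dots+a_n}=\mathfrak p^m$. These matrices $U$ form a set of volume $X^m\prod_{i=0}^{n-1}(1-q^iX)$. Summing over $W$ proves the lemma. ∎

## 4. Proof of the theorem

For a quadratic field extension $E/K$, let $N_E$ be the matrix of the norm form in an $\mathfrak o$-basis $\omega_1,\omega_2$ of $\mathfrak o_E$. Then $D_{N_E}=(\omega_1\bar\omega_2-\bar\omega_1\omega_2)^2$ is the discriminant of that basis. Hence $K(\sqrt{D_{N_E}})=E$ and $e_{N_E}=0$. Write $N$ for $N_E$ when $E$ is unramified.

With $\operatorname{ord}_E$ the normalized valuation of $E$, the norm of $w\in E$ has order $2\operatorname{ord}_Ew$ if $E$ is unramified, and order $\operatorname{ord}_Ew$ if $E$ is ramified. It follows that every form $A$ in the table below satisfies the hypothesis of Lemma 5, and so is anisotropic. It also follows that its zeros modulo $\mathfrak p$ form a subspace, of the dimension $\tau$ listed.

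For $\tau=0,1,2$, the sum over $W$ in Lemma 5 is, respectively,
$$
1,\qquad 1+qX,\qquad 1+(q+1)qX+q^3X^2=(1+qX)(1+q^2X).
$$
Multiplying by $\prod_{i=0}^{n-1}(1-q^iX)$ and dividing by $\gamma_A$ gives the last column. In the last two rows, $D_A$ equals $\varpi D_N$ and $(\varpi D_N)^2$ respectively, and $D_N$ is a unit.

| $A$ | $n$ | $\tau$ | $e_A$ | $\epsilon_A$ | $\gamma_A$ | $F_A$ |
|---|---|---|---|---|---|---|
| empty | 0 | 0 | 0 | $1$ | $1$ | $1$ |
| $(1)$ | 1 | 0 | 0 | $1$ | $1-X$ | $1$ |
| $N$ | 2 | 0 | 0 | $1$ | $(1-X)(1-qX)$ | $1$ |
| $N_E$, $E$ ramified | 2 | 1 | 0 | $1$ | $(1-X)(1-q^2X^2)$ | $1$ |
| $N\perp(\varpi)$ | 3 | 1 | 1 | $-1$ | $(1-X)(1-q^2X^2)$ | $1-q^2X$ |
| $N\perp\varpi N$ | 4 | 2 | 2 | $1$ | $(1-X)(1-q^2X^2)(1+q^2X)$ | $(1-q^2X)(1-q^3X)$ |

In the variable $Y=q^{(n+1)/2}X$, the polynomials in the last column are
$$
1,\qquad 1-Y,\qquad 1-(q^{1/2}+q^{-1/2})Y+Y^2 .
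$$
The substitution $Y\mapsto Y^{-1}$ multiplies them by $1$, $-Y^{-1}$ and $Y^{-2}$ respectively. In each row this factor is $\epsilon_AY^{-e_A}$, so the theorem holds for the forms in the table.

Adding a hyperbolic plane changes neither $e$ nor $\epsilon$. It raises $n$ by 2, so by Lemma 4 it leaves $F$ unchanged as a polynomial in $Y$. The theorem therefore holds, with $F\ne0$, for every form $H\perp\dots\perp H\perp A$ with $A$ in the table.

A non-zero multiple of a hyperbolic plane is hyperbolic. So by (C), every non-degenerate $B$ is similar to one of these forms. Proposition 3 now gives the theorem for $B$. ∎

**Corollary.** *$F_B$ is a polynomial.*

*Proof.* Since $b_B$ is a polynomial, a pole $X_0\in\mathbb C$ of $F_B$ must be a zero of $\gamma_B$. Its complex absolute value is therefore at least $q^{-n/2}$. By the theorem, $X_0^*$ is also a pole. But its absolute value is at most $q^{-n/2-1}$, a contradiction. ∎
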